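\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cob}{\mathfrak{Cob}}
\newcommand{\Mod}{\mathfrak{Mod}}

\begin{document}

\title{Equivariant Elliptic Cohomology and a Four-Dimensional Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Luecke computes equivariant elliptic cohomology at the Tate curve and finds a duality between positive and negative twists. For a torus the twist is a symmetric bilinear form. Gukov, Krushkal, Meier and Pei have proposed that, if this form is read as a linking matrix and the Tate curve is replaced by the universal elliptic curve, the resulting $\TMF$-modules are the state spaces of a $(3+1)$-dimensional topological field theory. This paper constructs that field theory on all connected oriented cobordisms, with maps defined up to sign, and shows that connectedness is necessary. The duality becomes orientation reversal, and there is a surgery exact triangle. It also proves their conjecture that the class in $\pi_*\TMF$ attached to a definite unimodular lattice refines its theta function.
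\end{abstract}

\tableofcontents

\section{Introduction}

In [Lu], Luecke obtains an integral model of equivariant elliptic cohomology at the Tate curve by completing the twisted $K$-theory of loop groupoids. At positive twist the theory of a point is the module of positive energy representations of the loop group. At negative twist he finds a dual module in a shifted degree, and he suggests that Serre duality is responsible. For a torus $T$ a twist is a symmetric bilinear form on $\Lambda=\pi_1T$. His calculation has two restrictions: the form is definite, and the curve is the Tate curve.

The equivariant topological modular forms of Lurie [L1] and Gepner--Meier [GM] make it possible to drop both. Let $E$ be the universal oriented elliptic curve. Any form on $\Lambda$, even an indefinite or degenerate one, determines a line bundle on $\Lambda\otimes E$. Its sections form a $\TMF$-module $H(\Lambda)$, the twisted $T$-equivariant $\TMF$ of a point.

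Arbitrary forms also occur as linking matrices in surgery presentations of 3-manifolds. Following physical predictions of [GPPV], Gukov, Krushkal, Meier and Pei [GKMP] show that a shift of $H(\Lambda)$ is, up to equivalence, an invariant of the 3-manifold. They construct maps for certain cobordisms, study their gluing, and attach an element $z(U)\in\pi_*\TMF$ to each unimodular lattice $U$. They leave open the construction of an actual field theory, and they conjecture that $z(U)$ refines the theta function of $U$.

This paper settles both points. Let $\Cob$ be the category of closed connected oriented 3-manifolds and compact connected oriented cobordisms, taken up to homeomorphism relative to the boundary. The cobordisms may be smooth or topological. Let $\Mod$ be the category of $\TMF$-modules in which a morphism $A\to B$ is an integer $d$, its \emph{degree}, together with a homotopy class of maps $\Sigma^dA\to B$ taken up to sign.

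\begin{mainthm}
There is a functor $Z:\Cob\to\Mod$ with the following properties.
\begin{enumerate}
\item If $M$ bounds a 2-handlebody $W$, then $Z(M)\simeq\Sigma^{2b^+(W)-3b^-(W)}H(H_2W)$, where $H_2W$ carries the intersection form. In particular $Z(S^3)=\TMF$.
\item For $V:M_0\to M_1$, the degree of $Z(V)$ is $\frac12\big(\chi(V)+5\sigma(V)+b_1(M_1)-b_1(M_0)\big)$.
\item $Z$ takes connected sums to tensor products.
\item $Z(M)$ is dualizable, and $Z(-M)\simeq\Sigma^{b_1(M)}Z(M)^\vee$.
\item For a knot in $M$ with consecutive framings $n$ and $n+1$, the surgery cobordisms induce an exact triangle $Z(M)\to Z(M_n)\to Z(M_{n+1})\to Z(M)$.
\item Let $X$ be closed and connected with $H_1X=0$, and let $U$ be $H_2X$ with the negative of the intersection form. Then $X$ with two balls removed acts on $Z(S^3)$ by $\pm z(U)$. If $U$ is even and positive definite of rank $r$, the modular form underlying $z(U)$ is
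$$\pm\,\Delta^{-r/8}\sum_{v\in U}q^{(v,v)/2}.$$
\end{enumerate}
\end{mainthm}

Theorem \ref{theta} gives a finer form of item 6, which covers odd lattices and retains the torus variables. For even $U$ it says that the character of the positive energy representation of $LT$ at level $U$, divided by $\eta^{2r}$, lifts to a generator of twisted equivariant $\TMF$. Proposition \ref{nogo} shows that $Z$ has no symmetric monoidal extension to disconnected manifolds.

The maps are given by one formula. Cap off both ends of a cobordism to get a closed manifold $X$. Its intersection form is unimodular, so the associated module is invertible and has a generator. Restrict this generator to the caps, multiply by the order of $H_1X$, and use the result as an integral kernel. The gluing law then becomes a statement about isotropic sublattices.

For this to make sense, the line bundles must be functorial in the form. That is not automatic, because in spectral geometry a rigidified line bundle on $E^n$ has nontrivial automorphisms once $n\geq4$. Section 2 deals with this.

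\medskip
\noindent\textit{Earlier work}: The modules $Z(M)$ and the classes $z(U)$ are those of [GKMP], up to orientation conventions. Lemmas \ref{poincare} and \ref{invertible}, the duality in item 4, and the cofiber sequence behind item 5 should be regarded as known in substance. The equivalences of Section 2 are instances of the equivariant sigma orientation, which Lin and Yamashita [LY] treat for a class of compact Lie groups; the link with the theorem of the cube goes back to [AHS]. I prove directly what is needed. The use of $\mathrm{Sym}^2E$ follows the description of $U(n)$-equivariant elliptic cohomology by divisors in [L1]. To my knowledge the functor $Z$ and Theorem \ref{theta} are new.

\medskip
\noindent\textit{Conventions and limits}: A \emph{lattice} is a free abelian group of finite rank with a symmetric bilinear form, possibly degenerate, and $\bar\Lambda$ is $\Lambda$ with the form negated. For an abelian group $A$, the symbol $|A|$ means its order if $A$ is finite and $0$ otherwise. The field theory is constructed in the homotopy category and up to sign; I do not construct an $\infty$-categorical refinement. The results of [Lu] motivate the construction but are not used in the proofs.

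\section{Twisted $\TMF$ for Tori}

\subsection{The oriented elliptic curve}

Let $\MM$ be the moduli stack of oriented elliptic curves [L2], with $\omega=\pi_2\OO$. Let $p:E\to\MM$ be the universal curve and $e$ its zero section. Since $E$ is a strict abelian group object, $\Lambda\mapsto E_\Lambda:=\Lambda\otimes E$ is a functor. Products are taken over $\MM$. I use the following facts.

\begin{enumerate}
\item[(A)] [MM] Global sections give a symmetric monoidal equivalence from $\mathrm{QCoh}(\MM)$ to $\TMF$-modules. In particular the K\"unneth formula holds for sheaves on products of copies of $E$.
\item[(B)] [GM, Sections 6--9] For a compact abelian Lie group $A$, the stack $\Ell(A)=\Hom(\hat A,E)$ is functorial in the orbit stack $\mathrm{pt}/A$. A finite $A$-complex $Y$ has a quasicoherent sheaf on $\Ell(A)$, the limit over orbits $A/A'\to Y$ of the pushforwards of $\OO_{\Ell(A')}$. Let $\OO(-e)$ be the fiber of $\OO\to e_*\OO$. If $V$ is a sum of characters $a_i$, the reduced sheaf of $S^V$ is the invertible sheaf $\bigotimes a_i^*\OO(-e)$. Its formation commutes with restriction along homomorphisms, and the K\"unneth map for $S^V\wedge Y$ is an equivalence.
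\item[(C)] [BR] The map $\pi_0\TMF\to\Z[j]$ is an isomorphism. The groups $\pi_n\TMF$ vanish for $n=-1,-2,-3,-5$, and $\pi_{-4}\TMF$ is torsion free.
\end{enumerate}

By (C), an endomorphism of an invertible module is determined by its effect on homotopy sheaves, and an automorphism is $\pm1$.

By (B), $e^*\OO(-e)\simeq\Sigma^{-2}\OO$. Fix such an equivalence. Then $\Theta:=\Sigma^{-2}\OO(e)$ is trivialized along $e$, and there is a cofiber sequence
\begin{equation}\label{cof}
\Sigma e_*\OO\xrightarrow{\ \gamma\ }\OO\longrightarrow\OO(e)\longrightarrow\Sigma^2e_*\OO .
\end{equation}
The section $1$ gives an equivalence $\TMF\simeq\Gamma(E,\OO(e))$, as one sees on homotopy sheaves. Hence
$$(1,\gamma):\TMF\oplus\Sigma\TMF\xrightarrow{\ \sim\ }\Gamma(E,\OO),\qquad\Gamma(E,\OO(-e))\simeq\Sigma\TMF .$$
This is the main calculation of [GM]. Write $\tr:\Gamma(E,\OO)\to\Sigma\TMF$ for the second projection. On homotopy sheaves the second summand is given by $R^1p_*$.

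For a free abelian group $C$ of finite rank, write $x^a$, $a\in C$, for the basis of the group ring $\Z[C]$. For $v=\sum n_ax^a$, put $\Theta(v)=\bigotimes(a^*\Theta)^{n_a}$. This is a line bundle on $\Hom(C,E)$ trivialized along the zero section.

\subsection{The theorem of the cube}

\begin{lem}\label{cube}
Let $a,b,c$ be the coordinates on $E^3$. Then $\Theta\big((x^a-1)(x^b-1)(x^c-1)\big)$ is trivial.
\end{lem}

\begin{proof}
Put $N=\Theta(x^{a+c}+x^{b+c}-x^a-x^b-2x^c)$ and $m(a,b,c)=(a+b,c)$. It suffices to show that $N$ is pulled back along $m$. Indeed, restriction to $b=0$ then identifies $N$ with $\Theta(x^{a+b+c}-x^{a+b}-x^c-1)$, and the difference of the two arguments is the product in the statement.

Let $G=U(2)\times U(1)$, with maximal torus $T$. Let $V$ and $V'$ be the standard representations of the two factors, with weights $a,b$ and $c$. By (B), the virtual representation $V\otimes V'-V-2V'$ gives an invertible sheaf $N_A$ on $\Ell(A)$ for each closed abelian $A\subset G$, compatibly with maps of $G$-orbits. After a suspension, $N_T=N$.

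Work over an affine \'etale chart of $\MM$; everything below is natural in the chart. Let $S$ be the ordinary scheme $\mathrm{Sym}^2E\times E$. On ordinary schemes, $m$ is a finite flat double cover $E^3\to S$ followed by a $\mathbb P^1$-bundle $S\to E^2$. Taking weights maps the underlying space of each $\Ell(A)$ to $S$.

For an open set $\UU\subset S$ and a finite $G$-complex $Y$ with abelian stabilizers, let $\NN(\UU;Y)$ be the limit, over orbits $G/A\to Y$, of the sections of $N_A$ over the preimage of $\UU$. Define $\OO(\UU;Y)$ in the same way from the structure sheaves. Put $Y_n=(G/T)^{n+1}$ and $\NN(\UU)=\mathrm{Tot}\,\NN(\UU;Y_\bullet)$. Then $\NN$ is a sheaf of spectra on $S$.

Suppose $\UU=\mathrm{Spec}\,B_0$, with preimage $\mathrm{Spec}\,B$ in $E^3$. We have $Y_n=G\times_T(S^\alpha)^n$, where $\alpha=a-b$. By (B), $\OO(\UU;Y_1)$ is even. Restriction to the two fixed points of $S^\alpha$ identifies its $\pi_0$ with the ring of pairs in $B\times B$ that agree on the diagonal $a=b$. The two cofaces are $f\mapsto(f,f)$ and $f\mapsto(f,sf)$, where $s$ exchanges $a$ and $b$. This ring is $B\otimes_{B_0}B$, because locally $B$ has a basis $1,t$ over $B_0$, and $t-st$ is an equation for the diagonal.

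By the K\"unneth statement in (B), $\pi_0\OO(\UU;Y_\bullet)$ is therefore the Amitsur complex of $B_0\to B$. Moreover $\pi_0\NN(\UU;Y_n)$ is the base change of $\pi_0N$ along any one of the $n+1$ projections. By flat descent, $\pi_0N$ is pulled back from a line bundle $N_0$ on $S$, and the spectral sequence of the totalization collapses. It shows that $\NN(\UU)$ is even, with $\pi_{2i}\NN(\UU)=\Gamma(\UU,N_0\otimes\omega^i)$.

The bundle $N$ has degree zero on the fibers of $m$, so $N_0$ is trivial on the fibers of $S\to E^2$. Thus $N_0$ has no higher direct images, and it is the pullback of its direct image, which is a line bundle. Let $\NN'$ be the pushforward of $\NN$ to $E^2$. It is an $\OO_{E^2}$-module, because $m$ comes from a homomorphism $G\to U(1)^2$. Its homotopy sheaves are those of a line bundle. Projection to cosimplicial degree zero gives a map $m^*\NN'\to N$, and this map is an isomorphism on homotopy sheaves.
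\end{proof}

\subsection{The twisted theory}

Let $\mathcal P(C)$ be the fundamental groupoid of the space of line bundles on $\Hom(C,E)$ trivialized along the zero section. The automorphism group of each object is the group $F(C)$ of units in $\pi_0\Gamma(\Hom(C,E),\OO)$ that restrict to $1$ along the zero section. I write $F(C)$ additively. For any functor of $C$, let $[2]$ denote the map induced by multiplication by 2 on $C$.

\begin{lem}\label{units}
If $\mathrm{rank}\,C\leq3$, then $F(C)=0$. If $\mathrm{rank}\,C\leq5$, then $F(C)$ is torsion free and $[2]$ acts on it by $16$.
\end{lem}

\begin{proof}
Write $\Gamma(E,\OO)=\TMF\oplus\Gamma(E,\OO(-e))$. The second summand is $\Sigma\TMF$, and $[2]$ acts on it by 2, as it does on $R^1p_*\OO$. So the augmentation ideal of $\Gamma(E^n,\OO)$ is a sum of modules $\Sigma^i\TMF$ with $1\leq i\leq n$, on which $[2]$ acts by $2^i$.

By (C), $\pi_0$ of this ideal vanishes for $n\leq3$. For $n\leq5$ it is torsion free with $[2]=16$. Products in it then vanish, since $[2]$ multiplies a product by both $16$ and $256$. Hence $1+y\mapsto y$ identifies $F(C)$ with this additive group.
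\end{proof}

In particular the symmetry of $\Theta\otimes\Theta$ is the identity in $\mathcal P(\Z)$. So $v\mapsto\Theta(v)$ is a symmetric monoidal functor from the discrete group $\Z[C]$ to $\mathcal P(C)$, natural in $C$.

Let $Q$ be the map $x^a\mapsto a\otimes a$ from $\Z[C]$ onto the group of symmetric bilinear forms on $C^*$. Let $K(C)$ be its kernel.

\begin{prop}\label{coherence}
There are isomorphisms $s_v:\OO\to\Theta(v)$ in $\mathcal P(C)$, for $v\in K(C)$, which are additive in $v$ and natural in $C$.
\end{prop}

\begin{proof}
\emph{A presentation of $K(C)$.} Let $I\subset\Z[C]$ be the augmentation ideal, and put
$$\langle a,b,c\rangle=(x^a-1)(x^b-1)(x^c-1),\qquad d(a)=x^a-x^{-a}.$$
The elements $1$, $\langle a,b,c\rangle$ and $d(a)$ lie in $K(C)$, and
\begin{align}
x^g\langle a+a',b,c\rangle&=x^{g+a}\langle a',b,c\rangle+x^g\langle a,b,c\rangle,\label{rel1}\\
d(a+b)&=d(a)+d(b)-\langle-a-b,a,b\rangle.\label{rel2}
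\end{align}
By \eqref{rel1} with $g=0$, the elements $\langle a,b,c\rangle$ span $I^3$ over $\Z$.

For a basis $a_i$ of $C$, put $t_i=x^{a_i}-1$. Then $I/I^3$ has basis $t_i,\ t_it_j$, and the kernel of $Q$ on it has basis $2t_i-t_i^2\equiv d(a_i)$. Hence $d$ induces an isomorphism $C\cong K(C)/(\Z\oplus I^3)$.

As a $\Z[C]$-module, $I$ is generated by symbols $\langle a\rangle=x^a-1$ subject to $\langle a+a'\rangle=x^a\langle a'\rangle+\langle a\rangle$. Since $I$ is generated by a regular sequence, $I^3=\mathrm{Sym}^3_{\Z[C]}I$ [Mi]. It follows that the abelian group $K(C)$ is presented by the generators $1$, $x^g\langle a,b,c\rangle$ and $d(a)$, subject to symmetry in $a,b,c$ and to \eqref{rel1} and \eqref{rel2}. Each generator and each relation involves at most five elements of $C$.

\emph{Rank at most five.} Let $\tilde K(C)$ be the group of pairs $(v,s)$ with $v\in K(C)$ and $s:\OO\to\Theta(v)$ an isomorphism in $\mathcal P(C)$. The projection $\tilde K\to K$ has kernel $F$. It is surjective: the elements $1$ and $d(a)$ lift because $e^*\Theta\simeq\OO$ and $[-1]^*\Theta\simeq\Theta$, and $\langle a,b,c\rangle$ lifts by Lemma \ref{cube}. Here an equivalence of line bundles can always be rescaled to respect the trivializations along zero. By Lemma \ref{units}, $\tilde K=K$ in rank at most three.

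Let $K'\subset\tilde K$ be the subfunctor generated by the values in rank at most three. It still surjects onto $K$. The map $[2]-4:\Z[C]\to K(C)$ sends $x^a$ to $x^{2a}-4x^a$, which comes from $K(\Z)=\tilde K(\Z)$. So it has a natural lift $D:\Z[C]\to K'(C)$. For $y\in K'(C)$ with image $\bar y\in K(C)$,
$$([2]-4)y=D(\bar y),$$
because both sides are natural and additive in $y$ and they agree in rank at most three.

If $\bar y=0$ and the rank is at most five, Lemma \ref{units} turns this equation into $12y=0$, and then gives $y=0$. So $K'\to K$ is an isomorphism in rank at most five.

\emph{Arbitrary rank.} Each generator in the presentation is the image of a universal one in some $K(\Z^n)$ with $n\leq4$. Send it to the image of the unique lift of that element to $K'(\Z^n)$. The relations hold because they hold in $K'(\Z^5)$. This defines a natural additive section of $\tilde K\to K$.
\end{proof}

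\begin{defn}
For a lattice $(\Lambda,b)$, put $L_b=\Theta(v)$, where $v\in\Z[\Lambda^*]$ is any element with $Q(v)=b$. Define
$$H(\Lambda)=\Gamma(E_\Lambda,L_b).$$
\end{defn}

By Proposition \ref{coherence}, $L_b$ is well defined up to a canonical isomorphism in $\mathcal P(\Lambda^*)$. There are canonical isomorphisms $\varphi^*L_b\simeq L_{\varphi^*b}$ and $L_b\otimes L_{b'}\simeq L_{b+b'}$, and every diagram built from them commutes up to homotopy. These are the only identifications used below.

Thus a form-preserving map $\varphi:\Lambda'\to\Lambda$ induces $\varphi^*:H(\Lambda)\to H(\Lambda')$, functorially in the homotopy category. There is a natural equivalence $H(\Lambda)\otimes H(\Lambda')\simeq H(\Lambda\oplus\Lambda')$.

A surjection $\rho:\Lambda\to\Z^k$ has a \emph{Gysin map} $\Sigma^kH(\ker\rho)\to H(\Lambda)$. It is obtained by pulling back $\gamma^{\boxtimes k}$ along $E_\Lambda\to E^k$ and tensoring with $L_b$. If the form vanishes on $\ker\rho$, the image of $1$ is the \emph{Gysin class} of $\rho$.

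\section{Calculations}

\subsection{Traces}

For a free abelian group $K$ of rank $k$ with a basis, put $\tr_K=\tr^{\otimes k}:\Gamma(E_K,\OO)\to\Sigma^k\TMF$. The same symbol denotes its base change along any $E_\Lambda\to\MM$.

\begin{lem}\label{trace}
\begin{enumerate}
\item[i)] For any endomorphism $f$ of $K$, we have $\tr_K\circ f^*=\det(f)\,\tr_K$.
\item[ii)] For any homomorphism $g:\Lambda\to K$, the map $\tr_K$ over $E_\Lambda$ is invariant under the shear $(y,k)\mapsto(y,k+gy)$ of $E_\Lambda\times E_K$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Smith normal form, it suffices to prove i) for $k\leq2$. In that range (C) shows that every map $\Gamma(E^k,\OO)\to\Sigma^k\TMF$ is a multiple of $\tr_K$ by an element of $\Z[j]$. The multiple can be read off on the top direct image of $\pi_0\OO$, where $f^*$ acts by $\det f$.

For ii), write the shear as a product of elementary shears. This reduces to $\Lambda=K=\Z$. The maps of $\OO_E$-modules $\OO_E\oplus\Sigma\OO_E\to\Sigma\OO_E$ form the group $\pi_{-1}\Gamma(E,\OO)\oplus\pi_0\Gamma(E,\OO)$, which is $\Z[j]\cdot\tr$ by (C). Translations act trivially on $R^1p_*\OO$, so the multiple is $1$.
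\end{proof}

Let $P$ be the line bundle on $E\times E$ attached to the hyperbolic form $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and let $\pi$ be the second projection.

\begin{lem}\label{poincare}
Restriction to the fiber over zero, followed by $\tr$, is an equivalence $\pi_*P\to\Sigma e_*\OO$.
\end{lem}

\begin{proof}
The sheaf $\pi_0P$ is a Poincar\'e bundle. Its direct image vanishes, and base change identifies its first higher direct image with $e_*R^1p_*\OO$ [Muk]. So the map is an isomorphism on homotopy sheaves.
\end{proof}

\subsection{Calculation at unimodular twist}

For a unimodular lattice $U$ with $r_+$ positive and $r_-$ negative eigenvalues, put $d(U)=3r_--2r_+$.

\begin{lem}\label{invertible}
$H(U)\simeq\Sigma^{d(U)}\TMF$.
\end{lem}

\begin{proof}
Section 2.1 gives $H(\langle1\rangle)\simeq\Sigma^{-2}\TMF$ and $H(\langle-1\rangle)\simeq\Sigma^3\TMF$. The lattice $U\oplus\langle1\rangle\oplus\langle-1\rangle$ is odd and indefinite, hence diagonalizable. Apply the K\"unneth formula and cancel the two extra factors.
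\end{proof}

\begin{defn}
Let $\theta_U\in\pi_{d(U)}H(U)$ be a generator. It is unique up to sign by (C). Let $z(U)\in\pi_{d(U)}\TMF$ be its restriction to the zero section.
\end{defn}

\begin{lem}[Isotropic reduction]\label{reduction}
Let $U$ be unimodular and let $\varphi:\Lambda\to U$ preserve the forms. Let $\delta:K\to U$ be a homomorphism from a free abelian group of finite rank, whose image is isotropic and orthogonal to $\varphi(\Lambda)$. Let $U'$ be the quotient of $\delta(K)^\perp$ by its radical, and let $\varphi':\Lambda\to U'$ be the induced map. Then $U'$ is unimodular, and
$$(1\otimes\tr_K)(\varphi+\delta)^*\theta_U=\pm\,|\mathrm{coker}(U\to K^*)|\cdot\varphi'^*\theta_{U'}.$$
\end{lem}

\begin{proof}
The radical of $\delta(K)^\perp$ is the saturation of $\delta(K)$, so $U'$ is unimodular. By Lemma \ref{trace} i), the basis of $K$ affects only the sign.

If $\delta$ is not injective, the cokernel is infinite. Choose a basis of $K$ containing an element of $\ker\delta$. The class $(\varphi+\delta)^*\theta_U$ is then constant along one factor of $E_K$. Since $\tr(1)=0$, both sides vanish.

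If $\delta$ is injective, the order of the cokernel is the index of $\delta(K)$ in its saturation. By Lemma \ref{trace} i), we may therefore assume that $K\subset U$ is primitive, say of rank $k$.

Choose $J\subset U$ mapping isomorphically to $K^*$. Then $K\oplus J$ is unimodular, and its orthogonal complement is a copy of $U'$. In dual bases of $K$ and $J$, the bundle on $E_U$ is $P^{\boxtimes k}\otimes L_J\otimes L_{U'}$, where $L_J$ and $L_{U'}$ belong to the restricted forms. Push it forward along the $E_K$ factor. Lemma \ref{poincare} shows that the composite
$$H(U)\longrightarrow H(U'\oplus K)\xrightarrow{1\otimes\tr_K}\Sigma^kH(U')$$
is an equivalence. So it takes $\theta_U$ to $\pm\theta_{U'}$. Finally, $\varphi+\delta:\Lambda\oplus K\to U'\oplus K$ is a shear followed by $\varphi'\oplus1$, and Lemma \ref{trace} ii) removes the shear.
\end{proof}

\begin{lem}\label{gysin}
Let $U$ be unimodular of rank $2r$, and let $\rho:U\to\Z^r$ be a surjection with isotropic kernel. Then the Gysin class of $\rho$ is $\pm\theta_U$.
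\end{lem}

\begin{proof}
First let $U$ be the hyperbolic plane and $\rho$ a coordinate. Pull back \eqref{cof} along $\rho$ and tensor with $P$. The new form is again unimodular of signature $(1,1)$. By Lemma \ref{invertible} we get a cofiber sequence
$$\Sigma\Gamma(E,\OO)\longrightarrow H(U)\simeq\Sigma\TMF\longrightarrow\Sigma^3\TMF.$$
The second map lies in $\pi_{-2}\TMF=0$, so the Gysin map is onto on $\pi_1$. Since $\pi_0\Gamma(E,\OO)=\Z[j]\cdot1$, the Gysin class is a generator. By Lemma \ref{poincare}, the map $\Sigma e_*\OO\to\rho_*P$ defining it is a map between sheaves supported on the zero section. It is therefore an equivalence of sheaves on $E$.

In general, choose a complement $J$ of $\ker\rho$. The bundle on $E_U$ is $P^{\boxtimes r}\otimes\rho^*L_J$. The Gysin class comes from the $r$-th exterior tensor power of the preceding equivalence, tensored with $L_J$.
\end{proof}

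For a lattice $\Lambda$ of rank $r$, define
$$\ev:H(\Lambda)\otimes H(\bar\Lambda)\to\Sigma^r\TMF$$
by pulling back along $k\mapsto(k,-k)$ and taking the trace. A class $\kappa\in\pi_*(H(\bar\Lambda)\otimes H(\Lambda'))$ then defines a map
$$\mathrm{Op}(\kappa):H(\Lambda)\to H(\Lambda'),\qquad f\mapsto(\ev\otimes1)(f\otimes\kappa),$$
of degree $\deg\kappa-r$. Let $\kappa_\Lambda$ be the Gysin class of the sum map $\bar\Lambda\oplus\Lambda\to\Lambda\cong\Z^r$.

\begin{lem}\label{identity}
$\mathrm{Op}(\kappa_\Lambda)=\pm\mathrm{id}$.
\end{lem}

\begin{proof}
Use coordinates $(k,y)$ on $E_\Lambda\times E_\Lambda$. The operator multiplies $f(k)$ by the Gysin class of $y-k$ and takes the trace in $k$. The Gysin map is a map of $\OO$-modules supported on $k=y$. So this product is the Gysin map applied to $f(y)$. The operator is therefore obtained by tensoring $L_b$ with the composite
$$\Sigma^r\OO_{E_\Lambda}\longrightarrow\pi_*\OO\xrightarrow{\ \tr\ }\Sigma^r\OO_{E_\Lambda}$$
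and taking sections, where $\pi$ is the projection to $y$ and the first arrow is the Gysin map. By Lemma \ref{trace}, we may replace $y-k$ by $k$ at the cost of a sign. The composite is then $(\tr\circ\gamma)^{\otimes r}=1$.
\end{proof}

\subsection{Calculation at positive twist}

Let $(U,b)$ be unimodular and positive definite of rank $r$. Choose $c\in U$ with $b(c,v)\equiv b(v,v)$ mod 2 for all $v$; take $c=0$ if $U$ is even. For $z\in U\otimes\mathbb C$ and $q=e^{2\pi i\tau}$, put
$$F_U(z,\tau)=\sum_{v\in U}(-1)^{b(v,v)}\,q^{\,b(v+c/2,\,v+c/2)/2}\,e^{2\pi i\,b(v+c/2,\,z)}.$$

To compare this with $\theta_U$, let
$$\vartheta(z,\tau)=(y^{1/2}-y^{-1/2})\prod_{n\geq1}\frac{(1-q^ny)(1-q^ny^{-1})}{(1-q^n)^2},\qquad y=e^{2\pi iz}.$$
This is a Jacobi form of weight $-1$ and index $1/2$ with a simple zero at the origin. Write $b=\sum\epsilon_i\,a_i\otimes a_i$ with $\epsilon_i=\pm1$ and $a_i\neq0$, and trivialize $\omega$ by $dy/y$. A section of $\pi_0L_b\otimes\omega^k$ is a rational function with prescribed poles and zeros along the divisors $a_i=0$. Multiplying by $\prod\vartheta(a_i(z))^{\epsilon_i}$ turns it into a holomorphic Jacobi form of weight $k$. Restriction to the zero section becomes evaluation at $z=0$.

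\begin{thm}\label{theta}
The Jacobi form underlying $\theta_U$ is $\pm F_U/\eta^{3r}$. In particular, the modular form underlying $z(U)\in\pi_{-2r}\TMF$ is $\pm F_U(0,\tau)/\eta^{3r}$.
\end{thm}

\begin{proof}
Let $g$ be the Jacobi form underlying $\theta_U$. It has weight $-r$. On every geometric fiber over $\MM$, the bundle $\pi_0L_b$ is ample with a one-dimensional space of sections and no higher cohomology [Mum, \S16]. Since $\theta_U$ generates $H(U)$, it spans that space on every fiber.

Under $z\mapsto z+\mu+\tau\nu$ with $\mu,\nu\in U$, both $g$ and $F_U$ are multiplied by
$$(-1)^{b(\mu,\mu)+b(\nu,\nu)}\,q^{-b(\nu,\nu)/2}\,e^{-2\pi i\,b(\nu,z)}.$$
So $g=u(\tau)F_U/\eta^{3r}$, with $u$ holomorphic and nowhere zero on the upper half plane. By Poisson summation, $F_U$ is a Jacobi form of weight $r/2$ up to constant multipliers. Hence $u$ has weight zero and transforms by a character of $SL_2(\Z)$.

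Now expand at the origin of the Tate curve over $\Z((q))$, in multiplicative coordinates $y_1,\dots,y_r$. Put $\lambda=\frac12\sum\epsilon_ia_i$. The series $y^{1/2}\vartheta$ is $y-1$ times a unit of $\Z[[y-1,q]]$. Therefore
$$y^\lambda g\in\Z((q))[[y_1-1,\dots,y_r-1]].$$
This series is nonzero modulo every prime $\ell$. Indeed, $\theta_U$ is a nonzero section on the fiber over $\mathbb F_\ell((q))$, and that fiber is an integral scheme.

The series $y^\lambda F_U/\eta^{3r}$ has the same two properties. Its exponents are integral because $2\lambda$ is characteristic and $b(c,c)\equiv r$ mod 8. It is nonzero modulo $\ell$ because the terms of $F_U$ are distinct monomials with coefficients $\pm1$.

Comparing a nonzero Taylor coefficient shows that $u$ is meromorphic at the cusp, with expansion in $\mathbb Q((q))$. Then $u^{12}$ is a unit of $\mathbb C[j]$, so $u$ is a rational constant. It is a unit at every prime, so $u=\pm1$.
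\end{proof}

\begin{cor}\label{congruence}
If $U$ is positive definite and unimodular of rank $12m$, the constant term of $F_U(0,\tau)/\eta^{12m}$ is divisible by $24/\gcd(24,m)$.
\end{cor}

\begin{proof}
Write this function as $\sum n_ij^i$. By Theorem \ref{theta}, $\Delta^{-m}\sum n_ij^i$ comes from $\pi_*\TMF$. By the known image of $\pi_*\TMF$ in modular forms ([H], [BR]), $n_0$ is divisible by $24/\gcd(24,m)$.

For $i>0$ we have $j^i\equiv E_2\Delta^{-i}$ mod 24. The latter series is a multiple of $q\frac{d}{dq}\Delta^{-i}$, so it has no constant term.
\end{proof}

\section{The Field Theory}

\subsection{The construction}

A \emph{filling} of a closed connected oriented 3-manifold $M$ is an oriented 4-manifold $W$ with $\partial W=M$, built from one 0-handle and some 2-handles. Fillings exist by the Lickorish--Wallace theorem. Let $\Lambda_W$ be $H_2W$ with its intersection form, and put
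$$Z(M,W)=\Sigma^{2b^+(W)-3b^-(W)}H(\Lambda_W).$$

\begin{defn}\label{kernel}
Let $V:M_0\to M_1$ be a connected cobordism, and let $W_i$ be a filling of $M_i$, with lattice $\Lambda_i$. Form the closed manifold
$$X=W_0\cup V\cup(-W_1).$$
Let $U_X$ be $H_2X$ modulo torsion, with the \emph{negative} of the intersection form. The two inclusions give a form-preserving map $\varphi:\bar\Lambda_0\oplus\Lambda_1\to U_X$. Define
$$\kappa_V=|H_1X|\cdot\varphi^*\theta_{U_X},\qquad Z(V)=\pm\mathrm{Op}(\kappa_V):Z(M_0,W_0)\to Z(M_1,W_1).$$
\end{defn}

The degree is the one in item 2 of the Main Theorem. To see this, let $r_i$ and $\sigma_i$ be the rank and signature of $\Lambda_i$. If $b_1(X)=0$, additivity of $\chi$ and $\sigma$ gives
$$d(U_X)=\tfrac12\big(\chi(X)-2+5\sigma(X)\big)=\tfrac12\big(r_0+r_1+\chi(V)+5(\sigma_0+\sigma(V)-\sigma_1)\big).$$
The operator has degree $d(U_X)-r_0$, and the shift in $Z(M_i,W_i)$ equals $\frac12(5\sigma_i-r_i+b_1(M_i))$. Combining these gives the formula. If $b_1(X)>0$, then $Z(V)$ is zero, and we assign it the degree given by the same formula.

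\begin{prop}\label{gluing}
For $V:M_0\to M_1$ and $V':M_1\to M_2$, and any fillings, $Z(V\cup V')=\pm Z(V')\circ Z(V)$.
\end{prop}

\begin{proof}
Let $X$, $X'$ and $X''$ be the closed manifolds attached to $V$, $V'$ and $V\cup V'$. Put $W=W_1$, $K=H_2W$ and $U=U_X\oplus U_{X'}$. The manifold $W$ lies in both $X$ and $X'$, with opposite orientations. So $\delta(k)=(k,-k)$ defines a map $K\to U$ with isotropic image. This image is orthogonal to the image of the map $\varphi:\bar\Lambda_0\oplus\Lambda_2\to U$ induced by the outer caps.

The composite $Z(V')\circ Z(V)$ is the operator of $(1\otimes\ev\otimes1)(\kappa_V\otimes\kappa_{V'})$. Since $\theta_{U_X}\otimes\theta_{U_{X'}}=\pm\theta_U$, Lemma \ref{reduction} identifies this class with
$$\pm\,|H_1X|\,|H_1X'|\,|\mathrm{coker}(U\to K^*)|\cdot\varphi'^*\theta_{U'}.$$
It remains to show that the numerical factor is $|H_1X''|$, and that $U'\cong U_{X''}$ compatibly with the outer caps.

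Attach $W\times I$ to one end of $(X\sqcup X')\times I$ along the two copies of $W$. The result is a 5-dimensional cobordism $N$ from $X\sqcup X'$ to $X''$. By excision and Lefschetz duality,
$$H_i(N,X\sqcup X')\cong H_{i-1}W,\qquad H_i(N,X'')\cong H^{4-i}W.$$
The exact sequence of the first pair gives $H_1N=H_1X\oplus H_1X'$ and
$$K\xrightarrow{\ \delta\ }H_2(X\sqcup X')\longrightarrow H_2N\longrightarrow0.$$
That of the second pair is
$$0\to H_2X''\to H_2N\to K^*\to H_1X''\to H_1N\to0.$$
By duality, the composite $H_2(X\sqcup X')\to H_2N\to K^*$ is, up to sign, intersection with $\delta(K)$. Hence
$$|H_1X''|=|H_1X|\,|H_1X'|\,|\mathrm{coker}(U\to K^*)|,$$
including the case where one side is zero.

The same sequences identify $H_2X''$ with the classes of $H_2(X\sqcup X')$ orthogonal to $\delta(K)$, modulo $\delta(K)$. Modulo torsion this is $U'$. The identification preserves intersection numbers, because the kernel of $H_2(\partial N)\to H_2N$ is isotropic. It is compatible with $W_0$ and $W_2$, whose two copies in $\partial N$ are joined by products in $N$.
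\end{proof}

\begin{prop}\label{cylinder}
With the same filling $W$ at both ends, the cylinder on $M$ has $\kappa_{M\times I}=\pm\kappa_{\Lambda_W}$. In particular $Z(M\times I)=\pm\mathrm{id}$.
\end{prop}

\begin{proof}
Here $X=\partial(W\times I)$ is the double of $W$, and $H_1X=0$. The map $\rho:H_2X\to H_2(W\times I)$ is onto. Its kernel is isotropic and has half the rank of $H_2X$. By Lemma \ref{gysin}, $\theta_{U_X}$ is the Gysin class of $\rho$ up to sign. The composite $\rho\varphi$ is the sum map, so $\varphi^*\theta_{U_X}=\pm\kappa_{\Lambda_W}$. Apply Lemma \ref{identity}.
\end{proof}

Choose a filling of each $M$. The two propositions say that $Z$ is a functor $\Cob\to\Mod$. They also show that cylinders with different fillings at the two ends give compatible equivalences of degree zero. So the choices do not matter, and items 1 and 2 of the Main Theorem are proved.

For item 3, fill $M\#M'$ by the boundary connected sum of two fillings. If two cobordisms are summed along framed arcs joining their ends, the associated closed manifold is $X\#X'$. Every ingredient of Definition \ref{kernel} is multiplicative under this operation.

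For item 6, fill both spheres by balls. Then $\kappa_V=z(U_X)$, and Theorem \ref{theta} gives the modular form. By Freedman's theorem every unimodular lattice occurs in this way.

\subsection{Duality and surgery}

Apply Lemma \ref{identity} to $\Lambda$ and to $\bar\Lambda$. Up to sign, this gives the two triangle identities for $\ev$ and $\kappa_\Lambda$. Hence $H(\Lambda)$ is dualizable and
$$H(\bar\Lambda)\simeq\Sigma^{\mathrm{rank}\,\Lambda}H(\Lambda)^\vee.$$
Fill $-M$ by $-W$ and insert the shifts. Since $\mathrm{rank}\,\Lambda_W=b^++b^-+b_1(M)$, this is item 4.

For item 5, fix a filling $W$ of $M$ and a knot in $M$. Let $V_1:M\to M_n$ be the trace of $n$-surgery. Let $V_2:M_n\to M_{n+1}$ be given by a 2-handle attached to a meridian of the knot with framing $-1$. Let $V_3:M_{n+1}\to M$ be the trace of $(n+1)$-surgery with its orientation reversed.

\begin{prop}
The maps $Z(V_1)$, $Z(V_2)$ and $Z(V_3)$ are, up to sign, the three maps of an exact triangle.
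\end{prop}

\begin{proof}
Fill $M_n$ and $M_{n+1}$ by the manifolds $W_n$ and $W_{n+1}$ obtained by attaching a handle to $W$ along the knot. Their lattices $\Lambda_n$ and $\Lambda_{n+1}$ have the same underlying group $\Lambda_W\oplus\Z$. Their forms satisfy $b_{n+1}=b_n+t\otimes t$, where $t$ is the last coordinate. Pull back \eqref{cof} along $t$ and tensor with $L_{b_n}$. This gives a cofiber sequence
$$\Sigma H(\Lambda_W)\to H(\Lambda_n)\to\Sigma^2H(\Lambda_{n+1})\to\Sigma^2H(\Lambda_W).$$
Its maps are the Gysin map of $t$, multiplication by $t^*\theta_{\langle1\rangle}$, and restriction. Write $\iota$ for either inclusion of $\Lambda_W$. In each case below, Proposition \ref{cylinder} computes the kernel.

For $V_1$, the closed manifold is the double of $W_n$, so $\kappa_{V_1}=\pm(\iota\oplus1)^*\kappa_{\Lambda_n}$. This is the Gysin class for the sum map in the $\Lambda_W$ coordinates together with the coordinate $t$ of the target. The proof of Lemma \ref{identity}, applied to the $\Lambda_W$ coordinates, leaves the Gysin map of $t$.

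For $V_2$, blowing down the meridian gives $W_n\cup V_2\cong W_{n+1}\#\overline{\mathbb{CP}}{}^2$. On $H_2W_n$ this induces $v\mapsto(v,\pm t(v))$. So the closed manifold is the connected sum of $\overline{\mathbb{CP}}{}^2$ with the double of $W_{n+1}$. Hence $\kappa_{V_2}=\pm\kappa_{\Lambda_{n+1}}\cdot t^*\theta_{\langle1\rangle}$, with $t$ taken on the source factor. By Lemma \ref{identity}, the operator is multiplication by $\pm t^*\theta_{\langle1\rangle}$.

For $V_3$, the closed manifold is the double of $W_{n+1}$, so $\kappa_{V_3}=\pm(1\oplus\iota)^*\kappa_{\Lambda_{n+1}}$. Its operator is $\pm\iota^*$.
\end{proof}

This completes the proof of the Main Theorem.

\subsection{Comparisons}

For a nondegenerate form $b$, the cohomology of $\pi_0L_b$ on each fiber has dimension $|\det b|$ and lies in a single degree, the number of negative eigenvalues [Mum, \S16]. So for a rational homology sphere, $Z(M)$ is locally free of rank $|H_1M|$ over $\MM$. For definite $b$ this matches the ranks and degree shifts that [Lu] finds for tori at the Tate curve. For even positive unimodular $U$, the function $F_U/\eta^r$ is the character of the irreducible positive energy representation of $LT$ at level $U$ [PS].

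Corollary \ref{congruence} is the lattice case of the divisibility that $\TMF$ predicts for holomorphic conformal field theories [GJF]. For even lattices Borcherds [Bo] proved a stronger congruence, and Hopkins [H] used it to show that theta series lift to $\mathrm{tmf}$. Here the lift, which lies in a different degree, is constructed first and the congruence follows.

The formal properties of $Z$ resemble those of the hat version of Heegaard Floer homology [OS], which is also a theory of connected cobordisms. In the present setting that restriction is forced.

\begin{prop}\label{nogo}
The functor $Z$ does not extend to a symmetric monoidal functor, with values in $\Mod$, on all oriented 3-manifolds and cobordisms. This remains true if the extension is only required to agree with $Z$ on the trace $V_1:S^3\to S^1\times S^2$ of $0$-surgery on the unknot and on its reverse $V_1'$.
\end{prop}

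\begin{proof}
Suppose $Z'$ is such an extension. Let $A:S^3\to S^1\times S^2$ be a 1-handle and $B:S^1\times S^2\to S^3$ a 3-handle. Handle cancellation shows that $V_1'\circ A$ and $B\circ V_1$ are cylinders. The degrees of $Z(V_1)$ and $Z(V_1')$ are $1$ and $0$. So $Z'(A)$ has degree $0$ and $Z'(B)$ has degree $-1$. Hence $Z'(B\circ A)\in\pi_{-1}\TMF=0$.

On the other hand, $B\circ A$ is $S^1\times S^3$ with two balls removed. It is also the composite $S^3\to S^3\sqcup S^3\to S^3$ of two thrice-punctured 4-spheres. Each of these becomes a cylinder when one of its paired boundary spheres is capped off. Since $Z'(S^3)=\TMF$, each therefore gives a unit of $\pi_*\TMF$. So $Z'(B\circ A)$ is a unit, a contradiction.
\end{proof}

\section{Appendix}

\subsection{Examples: $U(1)$ and $D_{12}^+$}

Let $M$ bound the disk bundle over $S^2$ with Euler number $n>0$. Then $Z(M)=\Sigma^{2-2n}\Gamma(E,\OO(ne))$, a shift of the module of topological Jacobi forms of index $n/2$ (cf.\ [BY], [T]). For $n=0$ one finds $Z(S^1\times S^2)=\TMF\oplus\Sigma\TMF$.

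The class attached to $\overline{\mathbb{CP}}{}^2$ lies in $\pi_{-2}\TMF=0$. By Lemma \ref{gysin}, the class attached to $S^2\times S^2$ is the restriction of $\gamma$ to the zero section. This is the restriction of the circle transfer to the trivial group, which is the nonzero Hopf element in $\pi_1\TMF$ (cf.\ [GKMP]). Regluing $S^2\times S^2$ by the Gluck twist produces $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$, whose class is zero. By Proposition \ref{gluing}, the Gluck twist therefore acts nontrivially on $Z(S^1\times S^2)$, although it acts trivially on homology.

Finally, take $U=D_{12}^+$ and $c=(2,0,\dots,0)$. In terms of Jacobi's theta constants,
$$F_U(0,\tau)=\tfrac12\big(\theta_3^{12}-\theta_4^{12}-\theta_2^{12}\big)=\tfrac32(\theta_2\theta_3\theta_4)^4=24\,\eta^{12}.$$
So $z(D_{12}^+)$ refines $\pm24\Delta^{-1}$. This is the smallest multiple of $\Delta^{-1}$ that lifts to $\TMF$, and it shows that Corollary \ref{congruence} is sharp for $m=1$.

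\section*{References}
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

[AHS] M. Ando, M. Hopkins, N. Strickland: Elliptic spectra, the Witten genus and the theorem of the cube. \textit{Invent. Math.} \textbf{146}, 2001.

[Bo] R. Borcherds: Automorphic forms on $O_{s+2,2}(\mathbb R)$ and infinite products. \textit{Invent. Math.} \textbf{120}, 1995.

[BR] R. Bruner, J. Rognes: The Adams Spectral Sequence for Topological Modular Forms. \textit{AMS Math. Surveys Monogr.} \textbf{253}, 2021.

[BY] T. Bauer, M. Yamashita: The $U(1)$-topological elliptic genus is surjective. arXiv:2604.22949.

[GJF] D. Gaiotto, T. Johnson-Freyd: Holomorphic SCFTs with small index. \textit{Canad. J. Math.} \textbf{74}, 2022.

[GKMP] S. Gukov, V. Krushkal, L. Meier, D. Pei: A new approach to $(3+1)$-dimensional TQFTs via topological modular forms. arXiv:2509.12402.

[GM] D. Gepner, L. Meier: On equivariant topological modular forms. \textit{Compos. Math.} \textbf{159}, 2023.

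[GPPV] S. Gukov, D. Pei, P. Putrov, C. Vafa: 4-manifolds and topological modular forms. \textit{J. High Energy Phys.}, 2021.

[H] M. Hopkins: Algebraic topology and modular forms. \textit{Proc. ICM Beijing}, Vol. I, 2002.

[L1] J. Lurie: A survey of elliptic cohomology. \textit{Abel Symposia} \textbf{4}, 2009.

[L2] J. Lurie: Elliptic Cohomology I: Spectral abelian varieties; II: Orientations. Preprints.

[Lu] K. Luecke: Completed $K$-theory and equivariant elliptic cohomology. arXiv:1904.00085.

[LY] Y.-H. Lin, M. Yamashita: Topological elliptic genera I: the mathematical foundation. arXiv:2412.02298.

[Mi] A. Micali: Sur les alg\`ebres universelles. \textit{Ann. Inst. Fourier} \textbf{14}, 1964.

[MM] A. Mathew, L. Meier: Affineness and chromatic homotopy theory. \textit{J. Topol.} \textbf{8}, 2015.

[Muk] S. Mukai: Fourier functor and its application to the moduli of bundles on an abelian variety. \textit{Adv. Stud. Pure Math.} \textbf{10}, 1987.

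[Mum] D. Mumford: Abelian Varieties. \textit{Oxford University Press}, 1970.

[OS] P. Ozsv\'ath, Z. Szab\'o: Holomorphic triangles and invariants for smooth four-manifolds. \textit{Adv. Math.} \textbf{202}, 2006.

[PS] A. Pressley, G. Segal: Loop Groups. \textit{Oxford University Press}, 1986.

[T] A. Tominaga: Computations of topological Jacobi forms. arXiv:2602.01584.

\end{document}
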